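\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{block}[thm]{}
\newtheorem{notconv}[thm]{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\eu}{eu}

\title{The boundary of the Milnor fiber of an arbitrary germ\\
in three variables, from a plane curve resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

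\begin{document}
\maketitle

\begin{abstract}
Let $\Phi\in\C\{x,y,z\}$ be any nonzero germ vanishing at the origin, written
as a unit times a polynomial in $z$. We construct a plumbing graph for the
boundary of its Milnor fiber from an embedded resolution of the discriminant,
a plane curve, and the behaviour of the roots along this resolution. For
$\Phi=z^af(x,y)+z^bg(x,y)$, with $f$ and $g$ arbitrary, the only input is the
graph of a common resolution of $f$ and $g$ with its multiplicities. This
extends Sigur\dh sson's algorithm for $f+zg$ with $f$ and $g$ coprime.
\end{abstract}

\section{Introduction}

Let $F$ be the Milnor fiber of a germ $\Phi:(\C^3,0)\to(\C,0)$. If the
singularity is isolated, then $\partial F$ is its link, and Jung's method
computes it from a resolution of a plane curve. For non-isolated singularities,
$\partial F$ is still a plumbed manifold. For reduced germs this is due to
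Michel and Pichon \cite{MP} and to N\'emethi and Szil\'ard \cite{NS}; see
\cite{FM,Cu1} for wider settings. The proofs in \cite{NS,Cu1} are constructive,
but their input is an embedded resolution of a surface in a threefold.

Plumbing graphs which do not need this input are known for particular classes:
Hirzebruch singularities \cite{MPW1}, suspensions \cite{MPW2}, images of
finitely determined map germs \cite{NP}, Newton non-degenerate germs
\cite{Cu2}, and several families in \cite{NS}. For irreducible quasi-ordinary
surfaces, Kennedy and McEwan \cite{KM} computed the Betti numbers of
$\partial F$. Our starting point is the theorem of Sigur\dh sson \cite{Sig},
which produces a plumbing graph for $f(x,y)+zg(x,y)$ from a common resolution
of $f$ and $g$, provided that they have no common factor.

We give an algorithm of this kind for \emph{every} germ $\Phi$
(Theorem~\ref{thm:main}). The degree in $z$ is arbitrary, and we assume neither
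reducedness nor any form of non-degeneracy. If $\Phi$ is reduced, the input is
discrete: the resolution graph of the discriminant with its multiplicities, the
contact exponents of the roots, and their permutation monodromy
(Theorem~\ref{thm:numerical}). For
\[
 \Phi=z^af(x,y)+z^bg(x,y),\qquad 0\le a<b,
\]
reduced or not, and with common factors allowed, all of this is read off from
the multiplicities of $f$ and $g$ (Corollary~\ref{cor:two}). For the remaining
non-reduced germs, one step also uses leading coefficients of the roots. As in
\cite{NS,Sig}, the output is usually not in normal form.

Several ideas come from earlier work. Projections and Puiseux expansions in
families were applied to $\partial F$ in \cite{MP}. The trees of roots are a
form of the Eggers--Wall tree, which is used for toric resolution of
quasi-ordinary singularities in \cite{GP}. Describing $\partial F$ by a cyclic
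covering of the graph of a configuration of curves is the strategy of
\cite{NS}, and the theory of such coverings is from \cite{Nem}. We replace the
real analytic surface used in \cite{NS,Cu1} by a real oriented blow-up, in the
manner of A'Campo \cite{AC} and Kato and Nakayama \cite{KN}.

In section~\ref{s:roots} we describe the input. Section~\ref{s:plumb} fixes
conventions on plumbing. In section~\ref{s:cones} we attach a cone to each
cluster of roots, and assemble arcs on the boundaries of these cones into a
graph. The algorithm and the main theorems are stated in
section~\ref{s:constr}, and specialized to two terms in section~\ref{s:two}.
Examples follow in section~\ref{s:ex}. The main theorems are proved in
section~\ref{s:proofs}.

\begin{notconv}
Set $\rho=|x|^2+|y|^2+|z|^2$ and $F=\{\Phi=\delta,\ \rho\le\eta\}$, where
$0<\delta\ll\eta\ll1$. Boundaries are oriented with the outward normal first.
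We write $\ee(s)=\exp(2\pi is)$, and $\ph(h)=h/|h|$ for the \emph{phase} of a
function. The phase of a meromorphic function whose divisor lies in a normal
crossing divisor extends to the real oriented blow-up along the latter.
We do not distinguish between homeomorphic and diffeomorphic $3$-manifolds.
\end{notconv}

\section{The roots along a resolution}\label{s:roots}

\begin{block}\label{b:setup}
Let $\Phi\neq0$ and $\Phi(0)=0$, and write
\[
 \Phi=UP,\qquad P=\sum_{k=0}^n f_k(x,y)z^k,\qquad f_n\ne0,\qquad U(0)=1 .
\]
By the preparation theorem, every germ has this form after a linear change of
coordinates. We do not require $P$ to be monic, so $\Phi$ may vanish on the
$z$-axis. A \emph{root} will mean a root of $zP$. In particular, $0$ is a root.
Let $k_\zeta\ge0$ be the multiplicity of the root $\zeta$ in $P$.

Choose a nonzero $\Delta\in\C\{x,y\}$ with $\Delta(0)=0$ such that, where
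$\Delta\neq0$, we have $f_n\ne0$ and the distinct roots form a finite covering
$R$. Let $\phi:V\to\C^2$ be a nonempty sequence of point blow-ups such that
$D=\{\Delta\circ\phi=0\}$ has normal crossings. Its dual graph $\Gamma$ is a
tree. The vertex set is $\W\amalg\A$, where $\W$ indexes the exceptional
components $E_v$ of $D$, and the arrowheads $\A$ index the others.

An edge $e=\{v,v'\}$ corresponds to a double point $p_e$, at which we fix
equations $u=(u_v,u_{v'})$ for the two components. We regard $v,v'$ as the
basis of $\Z^2\subset\R^2$, and exponents of monomials $u^\lambda$ as linear
forms on $\R^2$. For $w=(w_v,w_{v'})\ge0$, let $w(h)$ be the order of $h$ when
$u$ has weight $w$. Inequalities between exponents are meant on this quadrant.

For $v\in\W$, let $S_v$ be the face over $E_v$ of the real oriented blow-up of
$V$ along $D$. It is a circle bundle over a sphere with $\val(v)$ holes, where
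$\val(v)$ is the valency of $v$. Its boundary tori $\R^2/\Z^2$ have coordinates
$\theta=\arg(u)/2\pi$. The covering $R$ extends to $S_v$.
\end{block}

The next lemma is classical in the theory of quasi-ordinary polynomials.

\begin{lemma}\label{lem:exp}
Near $p_e$, the roots are meromorphic functions of fractional powers of $u_v$
and $u_{v'}$. The difference of two distinct roots $\zeta,\zeta'$ is a unit
times a monomial $u^{\lambda_{\zeta\zeta'}}$. Of the three exponents defined by
three distinct roots, two are equal and the third is at least as large.
\end{lemma}

\begin{proof}
A finite covering of a product of two punctured discs becomes trivial after
extracting roots of the coordinates. The functions $f_n\zeta$ are bounded, so
the roots are then meromorphic. Their differences have no zeros or poles off
the axes, which gives the second claim. The three differences add up to zero,
and the last claim follows by comparing Newton polygons.
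\end{proof}

\begin{block}
After further blow-ups of double points we may, and do, assume that
\begin{equation}\label{eq:sign}
 \lambda_{\zeta0}\ge0\quad\text{or}\quad\lambda_{\zeta0}\le0
 \qquad\text{for every edge $e$ and every root $\zeta\ne0$.}
\end{equation}
Indeed, such blow-ups subdivide the quadrant, and can be made to produce any
given rational ray. Let $R_e\ni0$ be the set of roots which are holomorphic and
vanish at $p_e$. For all other roots, $1/\zeta$ is holomorphic at $p_e$.

We also allow $\phi$ to be the identity if $\Delta=xy$, condition
\eqref{eq:sign} holds and $R_e\ne\{0\}$. Then $\Gamma$ is a single edge joining
two arrowheads. This is convenient for quasi-ordinary germs.
\end{block}

\begin{definition}\label{def:clusters}
Put $\lambda_{\zeta\zeta}=\infty$. A \emph{cluster} at $e$ is a set
$\{\zeta'\in R_e: \lambda_{\zeta\zeta'}\ge\lambda_{\zeta\zeta''}\}$, where
$\zeta,\zeta''\in R_e$. By Lemma~\ref{lem:exp}, the clusters form a tree under
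inclusion, with $R_e$ at the base and the singletons as leaves. For a cluster
$I$, define the following.
\begin{itemize}
\item $\lambda_I$ is the least $\lambda_{\zeta\zeta'}$ with
$\zeta,\zeta'\in I$. If $I'$ is the parent of $I$, then
$\lambda_I^-=\lambda_{I'}$, and we set $\lambda_{R_e}^-=0$.
\item $\zeta_I$ is the mean of the elements of $I$, and
$k_I=\sum_{\zeta\in I}k_\zeta$.
\item $L_I\subset\Z^2$ is the stabilizer of $I$ under the monodromy around
$p_e$.
\item For a child $J$ of $I$, the number $\xi_J$ is the value at $p_e$ of
$(\zeta_J-\zeta_I)/u^{\lambda_I}$.
\end{itemize}
Distinct children have distinct values $\xi_J$, and
$\xi_{\ell J}=\ee(\lambda_I(\ell))\,\xi_J$ for $\ell\in L_I$.

Suppose that $I$ is not a leaf, that $\lambda_I$ is not integral on $L_I$, and
that no child is fixed by $L_I$. Then no $\xi_J$ vanishes, and $0\notin I$. In
this case we give $I$ an extra child $J=\{\zeta_I\}$, called a \emph{virtual
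leaf}, with $k_J=0$, $\xi_J=0$ and $L_J=L_I$. Virtual leaves count as clusters,
but $\zeta_I$ is not counted as a root.
\end{definition}

\section{Plumbed 3-manifolds}\label{s:plumb}

\begin{block}
We use the conventions of \cite[section 3]{Sig}, which are equivalent to those
of \cite{Neu}. A plumbed manifold is an oriented union of principal circle
bundles over compact connected surfaces, glued along tori in which the two
fibers form a basis of homology. A disconnected graph stands for a disjoint
union.

Consider a piece with nonempty boundary and fiber $\gamma$. Let $\gamma_i$ be
the neighbouring fibers in its boundary tori. The sign of the $i$-th edge is
the intersection number $\epsilon_i=\gamma\cdot\gamma_i$ for the boundary
orientation. The Euler number $\eu$ of the piece is determined by the relation
\begin{equation}\label{eq:rel}
 \eu\cdot\gamma+\sum_i\epsilon_i\gamma_i=0
\end{equation}
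in its first homology. Suppose that a boundary torus is instead filled by a
solid torus, whose meridian $\gamma_i$ satisfies $\gamma\cdot\gamma_i=\pm1$.
Then the fibration extends, and this meridian contributes a term to
\eqref{eq:rel} in the same way, but no edge to the graph.
\end{block}

\begin{definition}\label{def:chain}
Let $K$ be an oriented lattice of rank two, and let $\gamma,\gamma'\in K$ be
primitive. A \emph{chain} from $\gamma$ to $\gamma'$ is a sequence
$\gamma=\gamma_0,\gamma_1,\dots,\gamma_{s+1}=\gamma'$ with
$\epsilon_j:=\det(\gamma_j,\gamma_{j+1})=\pm1$. Its \emph{string} has one vertex
of genus zero for each $j=1,\dots,s$, with Euler number
\[
 \eu_j=-\epsilon_{j-1}\epsilon_j\det(\gamma_{j-1},\gamma_{j+1}),
\]
and its edges have the signs $\epsilon_0,\dots,\epsilon_s$.
\end{definition}

\begin{block}\label{b:chain}
Chains can be written down directly. If $\det(\gamma,\gamma')=\epsilon p$ with
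$p>0$ and $\epsilon=\pm1$, write $\gamma'=p\gamma_1-p'\gamma$ with
$\gamma_1\in K$ and $0\le p'<p$. Expand $p/p'=[\kappa_1,\dots,\kappa_s]$ as a
negative continued fraction, with $s=0$ if $p=1$, and put
$\gamma_{j+1}=\kappa_j\gamma_j-\gamma_{j-1}$. Then all signs are $\epsilon$,
and $\eu_j=-\epsilon\kappa_j$. If $\gamma'=\pm\gamma$, take $s=1$ and any
$\gamma_1$ completing $\gamma$ to a basis. Then $\eu_1=0$.

Cut $(K_\R/K)\times[0,1]$ into $s$ layers and fiber the $j$-th by $\gamma_j$.
By \eqref{eq:rel}, this turns the gluing of two pieces with fibers
$\gamma,\gamma'$ into a plumbing along the string. If $\gamma'$ is instead the
meridian of a filling, the last edge of the string is omitted.
\end{block}

\section{Cones and arcs}\label{s:cones}

\begin{definition}
To a cluster $I$ we attach the three dimensional cone
\[
 \tau_I=\{(w,t)\in\R^2\times\R:\ w\ge0,\ \lambda_I^-(w)\le t\le\lambda_I(w)\}
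\]
with the lattice $L_I\times\Z$. There is no upper bound on $t$ if $I$ is a leaf.
The facets are the \emph{floor} $t=\lambda_I^-(w)$, the \emph{ceiling}
$t=\lambda_I(w)$ if $I$ is not a leaf, and the \emph{walls} over $v$ and $v'$,
where $w$ is a multiple of $v$ or of $v'$. A wall may degenerate to a ray. The
two walls of a leaf meet in the ray $(0,1)$.

The function
\[
 c_I=f_n\prod_{\zeta\notin I}(\zeta_I-\zeta)^{k_\zeta},
\]
with the product taken over all roots outside $I$, is an $L_I$-invariant
monomial times a unit. Define
\begin{gather*}
 N(w,t)=w(c_I)+k_It,\qquad
 o(w,t)=\begin{cases}t&\text{if }0\in I,\\ w(\zeta_I)&\text{if }0\notin I,
 \end{cases}\\
 \nu=\min\{w(x),w(y),o(w,t)\}.
\end{gather*}
The linear form $N$ is integral. Let $d_I>0$ generate $N(L_I\times\Z)$, and set
$K_I=(L_I\times\Z)\cap\ker N$.
\end{definition}

\begin{block}
The numbers $N$, $o$ and $\nu$ are the orders of $\Phi$, of $z$ and of the
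maximal ideal of $\C\{x,y,z\}$, when $u$ has weight $w$ and $z-\zeta_I$ has
weight $t$ (see Lemma~\ref{lem:model}). Thus $N\geq0$ on $\tau_I$, and $N>0$
wherever $\nu>0$. The set $\{\nu=0\}$ is a union of proper faces.

Call a ray or a facet \emph{central} if $\nu>0$ in its relative interior. All
ceilings are central, and so are all floors except that of $\tau_{R_e}$. Walls
over arrowheads are not central. A wall over $v\in\W$ is central unless $o$
vanishes on it. In particular, every cone has a central facet.
\end{block}

\begin{definition}
The boundary of $\tau_I$, modulo positive scalars, is a circle. An \emph{arc}
is a connected component of the subset $\{\nu=0<N\}$ of this circle. It may be
a single ray. Each of its two ends is of one of the following kinds.
\begin{itemize}
\item A \emph{closed end} is a ray $r$ with $N(r)>0$, followed by a central
facet $\sigma$.
\item An \emph{open end} is a ray $r$ with $N(r)=0$.
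\end{itemize}
Since $\{N=0\}$ is a face and some facet is central, at most one end is open.
An arc with an open end is called \emph{terminal}. For an arc $A$ in $\tau_I$
we put $d_A=d_I$.
\end{definition}

\begin{definition}\label{def:Lambda}
The graph $\Lambda$ has as edges the arcs in the cones $\tau_I$, where $e$ runs
through the edges of $\Gamma$, and $I$ through representatives of the monodromy
orbits of clusters at $e$. Its vertices are of three kinds. Each has a facet, a
ray $r$, a linear form $\mu$, an integer $\chi$ and a $4$-manifold $W$.
\begin{enumerate}[(i)]
\item Let $v\in\W$, and let $I$ be the set of roots vanishing along $E_v$. It is
a cluster at each edge containing $v$. If $c_I$ vanishes along $E_v$, there is
a vertex $v^-$. Its facet is the wall of $\tau_I$ over $v$, and
\[
 r=(v,0),\quad \mu=t,\quad \chi=2-\val(v),\quad W=S_v\times\R/\Z .
\]
\item Let $v\in\W$, and let $S\to S_v$ be a connected component of the covering
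$R$ whose roots $\zeta$ vanish along $E_v$ and have $k_\zeta>0$. It gives a
vertex $v^\zeta$. Its facet is the wall over $v$ of $\tau_{\{\zeta\}}$, for any
$\zeta$ on $S$, and
\[
 r=(0,1),\quad \mu=w(\Delta),\quad
 \chi=(2-\val(v))\frac{\deg(S/S_v)}{q_S},\quad W=S\times\R/\Z .
\]
Here $q_S$ is the length of the orbit of $\zeta$ under a meridian of $E_v$.
\item Let $e=\{v,v'\}$, and let $I$ be a cluster at $e$, up to monodromy, which
is not a leaf. If $r=(v,\lambda_I(v))$ satisfies $\nu(r)=0<N(r)$, there is a
vertex $v^I$. Its facet is the ceiling of $\tau_I$, which is also the floor of
the cone of each child, and
\[
 \mu=w_{v'},\quad \chi=1-\#\{L_I\text{-orbits of children}\},\quad
 W=(\R^2\times X_I)/L_I .
\]
Here $X_I$ is the real oriented blow-up of $\PP^1$ at $\infty$ and at the
points $\xi_J$, and $\ell\in L_I$ acts by
$(\theta,\xi)\mapsto(\theta+\ell,\ee(-\lambda_I(\ell))\xi)$.
\end{enumerate}
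A closed end is attached to the vertex with the same facet and ray. Open ends
stay free.
\end{definition}

\begin{lemma}\label{lem:ends}
Every closed end is attached to exactly one vertex.
\end{lemma}

\begin{proof}
A central floor is a ceiling, and the closed ends at ceilings are listed in
(iii). On a central wall over $v\in\W$, a non-central ray has $w=0$ or $o=0$.
If $w=0$, then $I$ is a leaf $\{\zeta\}$ with $\zeta$ vanishing along $E_v$, and
$N(r)=k_I$. This is (ii). If $w\ne0$ and $o=0$, then $0\in I$ and
$\lambda_I^-(v)=0<\lambda_I(v)$. Exactly one cluster containing $0$ has this
property, namely the set of roots vanishing along $E_v$. This is (i).
\end{proof}

\begin{block}\label{b:vertexdata}
We denote a vertex and its facet by the same letter $\sigma$. Let $L_\sigma$ be
the lattice of points in the plane $\R\sigma$. It is the same for all cones
having $\sigma$ as a facet. Let $n_\sigma>0$ generate $N(L_\sigma)$. The form
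$\mu_\sigma$ vanishes on $r$ and is positive inside $\sigma$, while $N(r)>0$.
Hence there is a unique primitive vector
\[
 \gamma_\sigma\in L_\sigma\quad\text{with}\quad
 N(\gamma_\sigma)=0,\quad \mu_\sigma(\gamma_\sigma)>0 .
\]

Put $T_I=\R^3/(L_I\times\Z)$, with coordinates $(\theta,\vartheta)$. The
boundary of $W_\sigma$ consists of one torus $T_I$ for each arc at $\sigma$. In
cases (i) and (ii), $\vartheta$ is the coordinate on $\R/\Z$. In case (iii),
$\vartheta=\lambda_I(\theta)+\arg(\xi-\xi_J)/2\pi$ at $\xi_J$, and
$\vartheta=\lambda_I(\theta)+\arg(\xi)/2\pi$ at $\infty$. We define compatible
maps $\omega$ to $S^1$ by
\begin{equation}\label{eq:omega}
\begin{aligned}
 \omega&=\ph(c_I)\,\ee(k_I\vartheta)
   &&\text{on $T_I$, and on $W_\sigma$ in cases (i), (ii),}\\
 \omega&=\ph(c_I)\,\ee(k_I\lambda_I(\theta))\prod_J\ph(\xi-\xi_J)^{k_J}
   &&\text{on $W_\sigma$ in case (iii).}
\end{aligned}
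\end{equation}
On $T_I$, the map $\omega$ is a constant times $\ee(N(\theta,\vartheta))$. So
$\omega^{-1}(1)\subset T_I$ consists of $d_I$ tori, each with first homology
$K_I$.
\end{block}

\section{Construction}\label{s:constr}

\begin{definition}\label{def:G}
The plumbing graph $G$ is obtained from $\Lambda$ in three steps.
\begin{enumerate}[(i)]
\item \emph{Covering.} Replace each vertex $\sigma$ by the set of components of
$\omega^{-1}(1)\subset W_\sigma$, and denote their number by $d_\sigma$.
Replace each arc $A$ in $\tau_I$ by the $d_A$ components of
$\omega^{-1}(1)\subset T_I$. Incidence is given by inclusion.

\item \emph{Strings.} Let $A$ be an arc in $\tau_I$, and choose a closed end of
$A$, at $\sigma$ say. Orient $K_I$ so that $\det(\gamma_\sigma,\gamma)>0$
exactly when $\gamma$ and $\tau_I$ lie on the same side of the plane
$\R\sigma$. Put $\gamma'=\gamma_{\sigma'}$ if the other end is closed and
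attached to $\sigma'$. If it is open, let $\gamma'$ be the primitive vector on
its ray. Choose a chain in $K_I$ from $\gamma_\sigma$ to $\gamma'$, and replace
each edge over $A$ by its string. Omit the last edge of the string if $A$ is
terminal.

\item \emph{Decorations.} Each vertex over $\sigma$ has genus $g_\sigma$ and
Euler number $\eu_\sigma$, where
\begin{align}
 d_\sigma(2-2g_\sigma)&=n_\sigma\chi_\sigma+\sum_A d_A,\label{eq:genus}\\
 d_\sigma\,\mu_\sigma(\gamma_\sigma)\,\eu_\sigma
   &=-\sum_A d_A\,\epsilon_A\,\mu_\sigma(\gamma_A).\label{eq:euler}
\end{align}
The sums run over the arcs at $\sigma$. The vector $\gamma_A$ is the neighbour
of $\gamma_\sigma$ in the chain of $A$, and $\epsilon_A$ is the sign between
them.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:main}
Let $\Phi$ be any germ as in \ref{b:setup}. The oriented boundary of its Milnor
fiber is the plumbed manifold with graph $G$.
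\end{thm}

Only step (i) involves the phases \eqref{eq:omega}. In the main cases of
interest it reduces to arithmetic.

\begin{thm}\label{thm:numerical}
Assume that $k_\zeta\le1$ for all roots, or that $P=z^af+z^bg$ has two terms.
Then
\[
 d_\sigma=\gcd\{d_A: A\text{ an arc at }\sigma\}.
\]
The vertices over $\sigma$ can be labelled by $\Z/d_\sigma$, and the edges over
$A$ by $\Z/d_A$, so that the edge $j$ is attached to the vertex
$j\bmod d_\sigma$. Consequently, $\partial F$ is determined by $\Gamma$, the
orders of $f_n$ and $\Delta$ along the components of $D$, the numbers
$k_\zeta$, the exponents $\lambda_{\zeta\zeta'}$ and the monodromy of $R$.
\end{thm}

The first hypothesis holds for every reduced germ, once the factors of $P$ not
vanishing at the origin have been moved into $U$.

\begin{rem}\label{rem:z}
The proof also yields the multiplicities of $z$, which for $f+zg$ are computed
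in \cite[section 7]{Sig}. The degree of $z$ on a fiber with vector $\gamma$ is
$o(\gamma)$. The link $\partial F\cap\{z=0\}$ consists of the cores of the
solid tori attached at the open ends $r$ with $o(r)>0$.
\end{rem}

\section{Germs with two terms}\label{s:two}

\begin{block}\label{b:two}
Let $\Phi=z^af+z^bg$, where $0\le a<b$ and $f,g\in\C\{x,y\}$ are any nonzero
germs such that $\Phi(0)=0$. Put $q=b-a$. Take $\Delta=fg$, or $\Delta=x$ if
$fg$ is a unit. Let $m_v$ and $l_v$ be the multiplicities of $f$ and $g$ along
$E_v$. On each edge they define linear forms $m,l$, and we put
$\lambda=(m-l)/q$.

Condition \eqref{eq:sign} says that $m_v-l_v$ does not take opposite signs at
the two ends of an edge. Call $e=\{v,v'\}$ \emph{positive} if $\lambda\ge0$ and
$\lambda\ne0$. Set
\[
 h_e=\gcd(q,\,m_v-l_v,\,m_{v'}-l_{v'}),\qquad
 h_v=\gcd\{h_e: e\ni v\}.
\]
An edge which is not positive carries the single cone $\R^3_{\ge0}$, with
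lattice $\Z^3$, $N=m+at$ and $o=t$. A positive edge carries the following
cones.
\[
\begin{array}{c|c|c|c|c|c}
 \text{cluster}&\text{orbits}&\text{cone}&L_I&N&o\\ \hline
 R_e&1&0\le t\le\lambda&\Z^2&l+bt&t\\
 \{0\}&1&t\ge\lambda&\Z^2&m+at&t\\
 \{\zeta\}&h_e&t\ge\lambda&\{w\in\Z^2:\lambda(w)\in\Z\}&t+l+(b-1)\lambda&\lambda
\end{array}
\]
The vertices are as follows. In each case $\gamma_\sigma$ is a positive
multiple of the vector shown.
\[
\begin{array}{c|l|l}
 v^-&v\in\W,\ m_v>l_v>0&(-bv,\ l_v)\\
 v^-&v\in\W,\ 0<m_v\le l_v&(-av,\ m_v)\\
 v^0&v\in\W,\ a>0&(av,\ -m_v)\\
 v^\zeta\ (h_v\text{ copies})&v\in\W,\ m_v>l_v&(v,\ -l_v-(b-1)\lambda(v))\\
 v^{R_e}&e=\{v,v'\}\text{ positive},\ m_v>0,&(w,\lambda(w)),\text{ where}\\
 &\text{and }v\in\A\text{ or }m_v=l_v&(bm-al)(w)=0,\ w_{v'}>0
\end{array}
\]
The orbit $j\in\Z/h_e$ of leaves belongs to the copy $j\bmod h_v$ of $v^\zeta$.
We have $\chi=2-\val(v)$ at $v^-$ and $v^0$,
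$\chi=(2-\val(v))\gcd(q,m_v-l_v)/h_v$ at $v^\zeta$, and $\chi=-h_e$ at
$v^{R_e}$.
\end{block}

\begin{cor}\label{cor:two}
With these data, Definition~\ref{def:G} and Theorem~\ref{thm:numerical} give a
plumbing graph for the boundary of the Milnor fiber of $z^af+z^bg$, using only
$a$, $b$ and the graph $\Gamma$ with its multiplicities $(m_v,l_v)$.
\end{cor}

\begin{proof}
The nonzero roots are the $q$-th roots of $-f/g$, so every exponent
$\lambda_{\zeta\zeta'}$ equals $\lambda$. We have $c_{\{0\}}=f$, and $c_{R_e}=g$
on a positive edge. A meridian of $E_v$ multiplies the nonzero roots by
$\ee(\lambda(v))$. The group $H_1(S_v)$ is generated by the meridians of $E_v$
and its neighbours. This gives the numbers $h_e$ and $h_v$, and the orbits can
be labelled coherently because $\Gamma$ is a tree. The rest is
Definition~\ref{def:Lambda}.
\end{proof}

\begin{rem}
Let $a=0$ and $b=1$. For coprime $f,g$, the corollary describes the same
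manifold as \cite{Sig} from the same input, although the two graphs usually
differ. To see one effect of common factors, let $v'$ be a common branch,
joined to $v\in\W$ by an edge which is not positive. The cone has one arc,
which runs from $v^-$ to the open end $(0,1)=\gamma_{v^-}$. Thus $v'$
contributes $\gcd(m_v,m_{v'})$ leaves with Euler number $0$. Such leaves split
a plumbed manifold as a connected sum \cite{Neu}.
\end{rem}

\section{Examples}\label{s:ex}

In the first and third examples $\phi$ is the identity. The arrowheads $v_1$
and $v_2$ stand for $x=0$ and $y=0$, and we write $R$ for the cluster $R_e$.

\begin{example}
Let $\Phi=z^2-xy^k$ with $k\ge1$. There are two vertices $v_1^R,v_2^R$, of genus
zero, with $\gamma_{v_2^R}=(k,-1,0)=-\gamma_{v_1^R}$. They are joined by an arc
in the cone of a nonzero root, with middle vector $(-2,0,1)$. In $\tau_R$ we
have $d_R=2$, and the terminal arc at $v_2^R$ has the chain
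$(k,-1,0),(1,0,0),(0,1,0)$. The other terminal arcs have empty strings.
Equation~\eqref{eq:euler} gives Euler number $0$ at both vertices.

So $G$ is a string $0,0,0$ with two leaves $-k$ attached to one end. It reduces
to a single vertex $-2k$. This agrees with the lens space $L(2k,1)$ found in
\cite{MPW1}.
\end{example}

\begin{example}
Let $\Phi=x^3+y^3+xyz$. Blowing up the origin gives a vertex $v$ with
$(m_v,l_v)=(3,2)$. Condition \eqref{eq:sign} requires blowing up the two points
of $E_v$ on the strict transform of $xy$. This gives vertices $v_1,v_2$ with
multiplicities $(3,3)$.

All genera vanish. The graph $G$ contains the cycle $v^\zeta,v_1^R,v^-,v_2^R$,
with negative edges and Euler numbers $2,0,1,0$. Three strings $2,2,1$ are
attached to $v^\zeta$, and three leaves $-1$ to each $v_i^R$. Blowing down
leaves two vertices with Euler number $3$, joined by one positive and one
negative edge. This is the graph obtained in \cite[section 8]{Sig}.
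\end{example}

\begin{example}
The quasi-ordinary germ $\Phi=(z^2-xy^2-xy^3)^2-4x^2y^5$ has the roots
$\pm x^{1/2}y(1\pm y^{1/2})$. The children of $R$ are $\{0\}$ and two conjugate
clusters of size two. Let $I$ be one of the latter. Then
$\lambda_R=(\frac12,1)$ and $\lambda_I=(\frac12,\frac32)$, and $I$ has a
virtual leaf. The data are
\[
\begin{array}{c|c|c|c}
 \text{cluster}&\text{stabilizer}&N&d\\ \hline
 R&\Z^2&4t&4\\
 \{0\}&\Z^2&2w_1+4w_2&2\\
 I&2\Z\times\Z&w_1+2w_2+2t&2\\
 \text{virtual leaf}&2\Z\times\Z&2w_1+5w_2&1\\
 \{\zeta\}&2\Z\times2\Z&\frac32w_1+\frac72w_2+t&1
\end{array}
\]
We find $\gamma_{v_2^R}=(2,-1,0)=-\gamma_{v_1^R}$ and
$\gamma_{v_2^I}=(10,-4,-1)=-\gamma_{v_1^I}$. All genera vanish, and $d_\sigma=2$
at $v_1^R$ and $v_2^R$. Only two strings are nonempty. One has the middle
vector $(4,-2,1)$ and joins $v_1^I$ to $v_2^I$. The other has the middle vector
$(1,0,0)$ and belongs to the terminal arc at $v_2^R$ in $\tau_R$.

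The Euler numbers at $v_1^R,v_1^I,v_2^I,v_2^R$ are $-4,0,0,4$. After absorbing
the $0$-vertex between $v_1^I$ and $v_2^I$, we obtain a tree with a central
vertex $0$ and four neighbours. Two of them are leaves $-4$. The other two have
Euler number $4$, and each carries two leaves $-2$.
\end{example}

\section{Proofs}\label{s:proofs}

We first construct a toroidal model out of the trees of clusters. We then
identify $\partial F$, with a link removed, with a corner of the real oriented
blow-up of this model. The pieces of that corner are the manifolds of
section~\ref{s:cones}.

\begin{block}
Choose a finite Galois covering of $V\setminus D$, with group $H$, over which
$R$ is trivial. Let $\tilde V$ be the normalization of $V$ in it. At a point
$\tilde p$ over $p_e$, the surface $\tilde V$ is the toric surface of the
quadrant for a sublattice $\tilde L\subset\Z^2$. The stabilizer of $\tilde p$
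is $\Z^2/\tilde L$.

Let $Y_0\to\tilde V\times\C$ be the normalized closure of the graph of all
ratios $(z-\zeta)/(z-\zeta')$, regarded as maps to $\PP^1$. This is a version of
the stable model of a family of marked lines \cite{Kn}. The group $H$ acts on
$Y_0$. We restrict $Y_0$ over a small ball in $\C^3$, and take the preimage of
$\{z\Delta P=0\}$ as its boundary divisor.
\end{block}

\begin{lemma}\label{lem:model}
The space $Y_0$ is toroidal. Its zero dimensional strata correspond to pairs
$(\tilde p,I)$, with $I$ a cluster which is not virtual. At such a point, $Y_0$
is the toric variety of $\tau_I$ for the lattice $\tilde L\times\Z$, with
monomials $u^\beta(z-\zeta_I)^j$. There, $z$ is a unit times a monomial with
exponent $o$, and
\begin{equation}\label{eq:lead}
 \Phi=c_I\,(z-\zeta_I)^{k_I}\cdot(\text{a unit with value }1).
\end{equation}
The one dimensional strata over the origin correspond to the central facets. A
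ceiling gives a line over $\tilde p$ with coordinate
$\xi=(z-\zeta_I)/u^{\lambda_I}$. A wall over $v$ gives a curve over $E_v$,
swept out by a node or a marked point of the fibers of $Y_0\to\tilde V$.
\end{lemma}

\begin{proof}
Work near $(\tilde p,0)$. If $\zeta\notin R_e$, then
$z-\zeta=-\zeta(1-z/\zeta)$ is a unit times a monomial with exponent $\le0$.
These exponents are comparable by Lemma~\ref{lem:exp}. So the ratios involving
such a root are already morphisms to $\PP^1$.

For the other ratios we proceed by induction along the tree. Suppose that we
have reached a chart $\tilde V\times\C$ with fiber coordinate
$X=(z-\zeta_I)/u^{\lambda_I^-}$, in which the sections $z=\zeta$ through
$(\tilde p,0)$ are exactly those with $\zeta\in I$. This holds at the start,
for $I=R_e$. If $I$ is a leaf, the chart is the toric variety of $\tau_I$.

Otherwise, resolving the ratio of two roots in different children of $I$ means
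blowing up the ideal $(X,u^{\lambda_I-\lambda_I^-})$. This adds a line with
coordinate $\xi$. At $\xi=\infty$ the equation is
$X\xi^{-1}=u^{\lambda_I-\lambda_I^-}$, which after normalization defines the
toric variety of $\tau_I$. At that point,
\[
 \frac{z-\zeta}{z-\zeta_I}\quad(\zeta\in I)\qquad\text{and}\qquad
 \frac{z-\zeta}{\zeta_I-\zeta}\quad(\zeta\notin I)
\]
are units with value $1$. This proves \eqref{eq:lead} and the claim about $z$;
for a leaf, the same formulas apply. The finite part of the new line lies in a
chart $\tilde V\times\C$ in which the sections from a child $J$ pass through
$\xi_J$. So the induction continues with $J$.

Over a smooth point of $D$, the same argument applies with one variable $u_v$.
The description of the one dimensional strata is read off from these charts.
\end{proof}

\begin{block}\label{b:Q}
An element of $H$ which preserves a cone of $Y_0$ preserves the coordinates
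$(w,t)$, so it fixes the cone pointwise. We can therefore subdivide the
quotient cone complex, and obtain an $H$-invariant subdivision into regular
cones on each of which $\nu$ is linear. By the theory of toroidal embeddings
\cite[Chapters I, II]{KKMS}, this defines an equivariant proper modification
$Y\to Y_0$, with $Y$ smooth and with a simple normal crossing boundary. The
rays $r$ of the subdivision index the boundary components $D_r$. In local
coordinates $y_i$ defining these components,
\begin{equation}\label{eq:monomial}
 \Phi=\text{unit}\cdot\prod y_i^{N_i},\qquad
 \rho=(\text{positive smooth function})\cdot\prod|y_i|^{2\nu_i},
\end{equation}
where $N_i,\nu_i$ are the values of $N,\nu$ on the primitive vector of the
$i$-th ray. Every ray is central, \emph{active} ($\nu=0<N$), or \emph{neutral}
($N=0$).

The group $H$ acts freely on the real oriented blow-up of $Y$ along its
boundary. Indeed, an element with a fixed point fixes a point of $\tilde V$ and
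the phases of all monomials there, so it is trivial. Let $Q$ be the quotient.
It is a manifold with corners, to which $\rho$, $\Phi$ and $\ph(\Phi)$ extend
smoothly.
\end{block}

\begin{lemma}\label{lem:collar}
Let $Q'$ be a manifold with corners, with local boundary coordinates
$s_i\geq0$. Let $h:Q'\to[0,h_0)$ be proper, and locally equal to
$\prod s_i^{a_i}$ times a positive smooth function, where the integer $a_i\ge0$
depends only on the face. For small $h_1>0$, the level $h^{-1}(h_1)$ is a
manifold with corners, transversal to the faces with $a_i=0$. It is isotopic to
$h^{-1}(0)$ by an isotopy which preserves these faces and becomes arbitrarily
small as $h_1\to0$.
\end{lemma}

\begin{proof}
Glue the local fields $\sum_{a_i>0}\partial/\partial s_i$ by a partition of
unity along $h^{-1}(0)$. The resulting field $\Xi$ points strictly inwards
along the faces with $a_i>0$, and is tangent to the others. Near the compact
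set $h^{-1}(0)$ we have
\[
 \Xi(\log h)=\sum a_i\,\Xi(s_i)/s_i+O(1)>0 .
\]
The flow of $\Xi$ gives a collar of $h^{-1}(0)$, and each flow line meets a
small level exactly once, transversally.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) \emph{Reduction to a corner.} On a central face we have $N_i>0$. By
\eqref{eq:monomial}, the derivative of $\ph(\Phi)$ in the direction $\arg y_i$
is then nonzero. This direction is tangent to all faces. Hence, near $\rho=0$,
the set $\{\ph(\Phi)=1\}\subset Q$ is a manifold with corners, with the same
boundary coordinates as $Q$. Apply Lemma~\ref{lem:collar} to it with $h=\rho$.
Then apply the lemma again to the level $\rho=\eta$, with $h=|\Phi|$. We obtain
a homeomorphism
\begin{equation}\label{eq:corner}
 M:=\{\rho=\eta,\ \Phi=\delta\}\ \cong\ \mathcal C\cap\{\ph(\Phi)=1\},
\end{equation}
where $\mathcal C\subset Q$ is the set of points lying on both a central and an
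active face. This homeomorphism comes from a small isotopy in $Q$ which
preserves the neutral faces.

\smallskip
(ii) \emph{The pieces of the corner.} Call a two dimensional cone of the
subdivision \emph{mixed} if it has one central and one active ray. Before
dividing by $H$, the set $\mathcal C$ is a union of one piece for each mixed
cone $\langle r,r'\rangle$. This piece is the bundle of pairs of normal
directions over the compact curve $D_r\cap D_{r'}$, with the triple points
replaced by circles. The pieces meet only in the $3$-tori over triple points. A
simplicial $3$-cone with a mixed side has exactly two mixed sides, unless its
third ray is neutral. In that case it has only one, and its torus belongs to
the boundary of $\mathcal C$.

Consider the mixed cones in a given $\tau_I$. As $\nu$ is linear on the cones
of the subdivision and positive inside $\tau_I$, all active rays lie on arcs,
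and every interior $2$-cone issuing from an active ray is mixed. So the mixed
cones issuing from an arc $A$ form a sequence, ordered along $A$, in which
consecutive members bound a common $3$-cone. At a closed end $(\sigma,r)$, the
sequence stops with the unique mixed cone in $\sigma$ containing $r$. At an
open end $r$, it stops at a $3$-cone having $r$ as its neutral ray.

A mixed cone in the interior of $\tau_I$ corresponds to a toric projective
line. The stabilizer $L_I/\tilde L$ acts through the torus, so the
corresponding piece of $\mathcal C$ is $T_I\times[0,1]$. Here $\vartheta$ is the
argument of $z-\zeta_I$, divided by $2\pi$. By \eqref{eq:lead}, we have
$\ph(\Phi)=\omega$ on this piece.

A mixed cone in a facet $\sigma$ corresponds to a curve mapping isomorphically
onto the stratum of $\sigma$ in $Y_0$. Its torus bundle is parametrized by the
phases of the monomials along that stratum. For a wall over $v$, these are the
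phases of the monomials on $\tilde V$ and of $z-\zeta_I$. The quotient by the
stabilizer is therefore $S_v\times\R/\Z$ at $v^-$, and $S\times\R/\Z$ at
$v^\zeta$. For a ceiling, the coordinates are $\theta$ and $\xi$, and $L_I$ acts
as in Definition~\ref{def:Lambda}(iii). Along a wall, \eqref{eq:lead} still
holds. Along a ceiling, the leading term of $\Phi$ is
$c_Iu^{k_I\lambda_I}\prod_J(\xi-\xi_J)^{k_J}$. So in all cases the piece is
$W_\sigma$ and $\ph(\Phi)=\omega$, with one exception: if $I$ has a virtual
leaf $J$, the point $\xi=0$ has not been blown up.

In that case, remove a small disc around $\xi=0$. What remains is a copy of
$W_\sigma$. The removed part is the product of $\R^2/L_I$ and a disc with
coordinate $\xi\,\ee(\lambda_I(\theta))$. On its central torus, $\omega$ is a
constant times the nontrivial character $N$. So $\omega^{-1}(1)$ meets the
removed part in solid tori, with meridian $(0,1)\in K_J$. This agrees with the
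definition of $\Lambda$: the arc of $\tau_J$ at $v^I$ runs up the wall over $v$,
to the open end $(0,1)$.

Thus the right hand side of \eqref{eq:corner} is glued from the manifolds
$M_\sigma=\omega^{-1}(1)\subset W_\sigma$, following the graph of
Definition~\ref{def:G}(i). Each edge over an arc in $\tau_I$ identifies the
homology of the corresponding boundary tori with $K_I$.

\smallskip
(iii) \emph{The open ends.} The map $Y/H\to\C^3$ is a proper modification of a
smooth space, so it is an isomorphism away from a curve in $\C^3$. Enlarge this
curve by the images of the double curves of the boundary. On the link of each
of its branches, $\Phi$ is either zero or bounded away from zero. Since
$\delta\ll\eta$, the manifold $\partial F$ avoids the curve.

It follows that $M\to\partial F$ is bijective away from $\partial M$, and
collapses each boundary torus along the circles of normal directions to a
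neutral divisor $D_r$. The class of such a circle in $T_I$ is the primitive
vector on $r$. The isotopy in \eqref{eq:corner} is small and stays in the face
of $D_r$, so it preserves this class. Collapsing these circles is the same as
filling in a solid torus with them as meridians. Hence each open end is filled
as prescribed in Definition~\ref{def:G}(ii).

\smallskip
(iv) \emph{Orientations.} Fix a closed end $(\sigma,r)$ in $\tau_I$. Suppose
first that $I$ is not virtual. Take the $3$-cone of the subdivision of $\tau_I$
adjacent to the mixed cone at this end. Let $y_1,y_2,y_3$ be its coordinates,
where $y_1$ belongs to $r$, and $y_2$ to the central ray in $\sigma$. Write
$y_j=s_je^{i\alpha_j}$.

Since $N_1>0$, the pair $(y_2,y_3)$ gives local holomorphic coordinates on $F$
in the region where $|y_3|$ is small and fixed and $y_1,y_2$ are much smaller.
Since $\nu_1=0<\nu_2$, the vector $\partial_{s_2}$ points out of $F$. So
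$\partial F$ is oriented by the coordinates $(\alpha_2,s_3,\alpha_3)$. The
outward direction of $M_\sigma$ at this end is $-\partial_{s_3}$. Its boundary
torus is therefore oriented by $(\alpha_2,\alpha_3)$.

In the basis of $\R^3$ given by the three rays, $\gamma_\sigma$ has positive
second coordinate and zero third coordinate. The cone $\tau_I$ lies on the side
where the third coordinate is positive. So the boundary orientation is the one
in Definition~\ref{def:G}(ii). For a virtual leaf, the same computation applies
with $y_3$ a local equation of $z=\zeta_I$. In particular, the two closed ends
of an arc induce opposite orientations on $K_I$, so the choice of an end in
Definition~\ref{def:G}(ii) is immaterial.

\smallskip
(v) \emph{Genera and Euler numbers.} The torus $T_\sigma=\R\sigma/L_\sigma$
acts freely on $W_\sigma$. At $v^-$ and $v^\zeta$ it rotates the fibers of $S_v$
or $S$, and the factor $\R/\Z$. At $v^I$ it translates $\theta$. The latter
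action is free because, if $L_I$ rotates $\xi$ nontrivially, the point $\xi=0$
has been blown up. The quotient $W_\sigma/T_\sigma$ is a connected surface with
Euler characteristic $\chi_\sigma$.

The map $\omega$ is equivariant for the character $N$ of $T_\sigma$. The kernel
of this character has $n_\sigma$ components, and its identity component is a
circle of class $\gamma_\sigma$. Hence $M_\sigma$ is a principal circle bundle
with fiber $\gamma_\sigma$, over an $n_\sigma$-fold covering of
$W_\sigma/T_\sigma$. This covering has $\sum_Ad_A$ boundary circles. The kernel
permutes the $d_\sigma$ components of $M_\sigma$ transitively. This proves
\eqref{eq:genus}, and shows that each component has $d_A/d_\sigma$ boundary tori
over the arc $A$.

By \ref{b:chain} and (iv), inserting the strings makes $\partial F$ a plumbed
manifold, with the signs and the string decorations of $G$. The form
$\mu_\sigma$ is induced on all boundary tori by one class in $H^1(W_\sigma,\Z)$.
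This is the class of the phase of $z$ at $v^-$, of $\Delta$ at $v^\zeta$, and of
$u_{v'}$ at $v^I$. Evaluating it on the relation \eqref{eq:rel} for a component
of $M_\sigma$ gives \eqref{eq:euler}. This proves the theorem.

Finally, the phase of $z$ is continuous on $Q$, and on $T_I$ it is a constant
times the character $o$. Together with (iii), this proves Remark~\ref{rem:z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
(i) By equivariance, $\omega:W_\sigma\to S^1$ is a fibration. Its total space
is connected, so $\omega_*H_1(W_\sigma)=d_\sigma\Z$. In particular, $d_\sigma$
divides $d_A$ for each arc $A$ at $\sigma$. If $W_\sigma/T_\sigma$ is planar,
then $H_1(W_\sigma)$ is generated by the boundary tori, and $d_\sigma$ is the
greatest common divisor of these numbers. The surface is planar except possibly
at vertices $v^\zeta$ with $\zeta\ne0$. There $k_\zeta=1$ under either
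hypothesis, so $d_A=d_\sigma=1$.

The monodromy of $\omega$ permutes cyclically the vertices over each $\sigma$,
and the edges over each $A$, and it preserves incidence. It therefore suffices
to choose one vertex over each $\sigma$ and one edge over each $A$, so that the
chosen edges are attached to the chosen vertices. Over a forest this can always
be done, working outwards from one vertex in each tree. Arcs with $d_A=1$
impose no condition, because their endpoints have $d_\sigma=1$. Terminal arcs
impose none either.

\smallskip
(ii) Suppose that all $k_\zeta\le1$. Delete from $\Lambda$ the terminal arcs,
and the arcs in cones of leaves with $k_I=1$, which have $d_A=1$. The vertices
$v^\zeta$ become isolated. We claim that what remains is a forest.

Fix an edge $e$ of $\Gamma$, and consider a remaining arc in a cone $\tau_I$ at
$e$. Either $\tau_I$ has a ceiling, which is central, or $I$ is a leaf with
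$N(0,1)=0$. So the arc can pass from one wall to the other only along the
floor. If $I\neq R_e$, the floor is central. Then the arc lies over a single
end $v$ of $e$. It joins $v^{I'}$, where $I'$ is the parent of $I$, to $v^I$, or
to $v^-$ if $I$ is the cluster of $v^-$. If $I=R_e$, an arc which does not
contain the floor is terminal, so at most one arc remains.

Thus the arcs at $e$ form two subgraphs of the tree of monodromy orbits of
clusters, one for each end of $e$, joined by at most one arc. This is a forest.
The forests of different edges meet only in the vertices $v^-$, according to
the incidences of the tree $\Gamma$. The claim follows.

\smallskip
(iii) Suppose that $P=z^af+z^bg$. The arcs in cones of nonzero roots have
$d_A=1$. Hence $d_\sigma=1$ at all vertices other than $v^-$ and $v^0$. At these
two kinds of vertices, $W_\sigma=S_v\times\R/\Z$. For the remaining cones,
$T_I=(\R^2/\Z^2)\times\R/\Z$. On each of these spaces, $\omega$ is the phase of
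$z^af$ or of $z^bg$, and the same term occurs on a piece and on its boundary
tori.

For each of the two terms, consider its phase on all the spaces
$S_v\times\R/\Z$ and on all the tori belonging to edges of $\Gamma$. Since
$\Gamma$ is a tree, we can choose compatible components of the preimage of $1$
in these spaces. Using at each vertex and arc of $\Lambda$ the choice made for
its term gives the required compatible system.
\end{proof}

\end{document}
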